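\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\mD}{\mathcal{D}}

\title{Sequence Positivity Through an Explicit Sum:\\ A Short Proof for the Canham Model of Biomembranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yu and Chen reduced a uniqueness question for the genus one Canham model to the positivity of a sequence satisfying a recurrence of order seven. Melczer and Mezzarobba proved this positivity by certified numerical asymptotics and a check of one thousand terms. We give a short proof by writing each term of the sequence as an explicit finite sum of positive numbers. Starting from the area and volume integrals that give rise to the recurrence, the argument consists of one application of the divergence theorem, one trigonometric integral and two coefficient identities, all done by hand.
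\end{abstract}

\section{Introduction}

In the model of Canham~\cite{Canham}, a biomembrane is a closed surface $S \subset \R^3$ of least Willmore energy $\int_S H^2\,d\sigma$ among those with the same genus, area and enclosed volume. Here $H$ is the mean curvature and $d\sigma$ the area element. Dilations preserve the energy, so the last two constraints matter only through the isoperimetric ratio, which we normalize as
\[ \iota(S) = 6\sqrt{\pi}\,\operatorname{Vol}(S)\operatorname{Area}(S)^{-3/2}. \]
Yu and Chen~\cite{YC} asked whether $\iota$ determines the shape of the minimizer. In genus one, the unconstrained minimizers are the M\"obius images of the Clifford torus~\cite{MN}, and this led them to study how $\iota$ varies among these images.

Let $\Omega$ be the solid torus of points $\by\in\R^3$ with $\bigl(\sqrt{y_1^2+y_2^2}-\sqrt2\bigr)^2+y_3^2\le 1$, and put $Q = 1+2ty_1+t^2|\by|^2$. The special conformal transformation with parameter $(t,0,0)$ multiplies lengths by $1/Q$. For small~$t$, the image of $\Omega$ therefore has surface area and volume
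\begin{equation}\label{eq:AV}
\int_{\partial\Omega} \frac{d\sigma}{Q^{2}} = \sqrt2\,\pi^2 A(t^2),
\qquad
\int_{\Omega} \frac{d\by}{Q^{3}} = \sqrt2\,\pi^2\, V(t^2).
\end{equation}
Both integrals are even and analytic near $t=0$, so these equations define power series $A(z)=4+52z+\cdots$ and $V(z)=2+48z+\cdots$. The derivative of the isoperimetric ratio with respect to $z=t^2$ has the sign of
\[ f(z) = 2V'(z)A(z)-3V(z)A'(z). \]

\begin{proposition}[{Yu and Chen~\cite[Eq.~(4.4) and Prop.~4.1]{YC}}]\label{prop:YC}
One has $f(z)=\sum_{n\ge0}d_nz^n$, where $(d_n)$ is the solution of the order seven recurrence~\eqref{eq:rec} in the appendix with
\begin{equation}\label{eq:init}
(d_0,\dots,d_6) = \left(72, 1932, 31248, \frac{790101}{2}, \frac{17208645}{4}, \frac{338898609}{8}, \frac{1551478257}{4}\right).
\end{equation}
\end{proposition}

This is how the recurrence arose. Yu and Chen conjectured the following statement, of which we give a new proof.

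\begin{theorem}[Melczer and Mezzarobba~\cite{MM}]\label{thm:main}
The sequence defined by~\eqref{eq:init} and~\eqref{eq:rec} satisfies $d_n>0$ for every $n\ge0$.
\end{theorem}

By~\cite[Prop.~1.2]{YC}, the theorem has a geometric consequence.

\begin{corollary}\label{cor:canham}
For each prescribed isoperimetric ratio in $\bigl[3/(2^{5/4}\sqrt\pi),1\bigr)$, the genus one Canham problem has exactly one solution up to similarity, and it is a M\"obius image of $\partial\Omega$.
\end{corollary}

Our proof is an identity. Throughout the paper we write
\[ x=\frac{4z}{(1-z)^2}, \qquad \alpha_n=\binom{-3/2}{n}^{2}=\left(\frac{3\cdot5\cdots(2n+1)}{2\cdot4\cdots(2n)}\right)^2, \]
and we show that
\begin{equation}\label{eq:main}
f(z)=\frac{8}{(1-z)^7(1-x)}\sum_{i,j\ge0}\frac{4i+8j+9}{(j+1)(2j+1)}\,\alpha_i\alpha_j\,x^{i+j}.
\end{equation}
Every factor on the right expands in powers of $z$ with non-negative coefficients. Proposition~\ref{prop:YC}, which Yu and Chen obtained with computer algebra, is the only research result used in the proof. It says nothing about the sign of the general term, and serves only to identify the solution of the recurrence with the coefficients of~$f$.

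\subsection{A Short History of the Problem}

General procedures for proving positivity of recursively defined sequences go back to Gerhold and Kauers~\cite{GK}. Ibrahim and Salvy~\cite{IS} treat recurrences of any order whose characteristic polynomial has a unique dominant root that is simple. Ibrahim~\cite{Ibrahim} allows several simple dominant roots, and Hagihara~\cite{Hagihara} handles some recurrences with a multiple one, mainly in order three. The recurrence~\eqref{eq:rec} has the double dominant root $3+2\sqrt2$, an obstacle pointed out in~\cite{YC}.

The only earlier proof of Theorem~\ref{thm:main} that we know is that of Melczer and Mezzarobba~\cite{MM}. They continue $f$ numerically to its dominant singularity, bound the pieces of a Cauchy integral in interval arithmetic to settle $n\ge1000$, and compute the remaining terms. The present proof needs no analytic continuation, no estimates and no separate treatment of small~$n$.

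The work closest to ours is that of Bostan and Yurkevich~\cite{BY}. They prove that the isoperimetric ratio increases, which is a statement about the values of $f$ on $(0,3-2\sqrt2)$. This suffices for Corollary~\ref{cor:canham} but is weaker than Theorem~\ref{thm:main}. We take two ideas from them. The first is that $A$ and $V$ have hypergeometric expressions in the variable $x$: up to Euler's transformation, Proposition~\ref{prop:closed} below is their Theorem~1. The second is to treat the area and the volume separately when differentiating $V^2/A^3$: Lemma~\ref{lem:coeff} is equivalent to two cases of the identity that proves their Proposition~1.

We add two things. The expressions for $A$ and $V$ are proved in~\cite{BY}, and for more general tori in~\cite{BYY}, from differential equations produced by creative telescoping, whereas we obtain both from one elementary integral. We then observe that the separation of area and volume controls the individual coefficients of $f$, which gives~\eqref{eq:main}.

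\section{Series for the Area and Volume}

Define
\[ P(x)=\sum_{n\ge0}\alpha_nx^n, \qquad R(x)=3P(x)+4xP'(x)=\sum_{n\ge0}(4n+3)\,\alpha_nx^n. \]

\begin{proposition}\label{prop:closed}
One has
\[ A(z)=\frac{4(1+z)}{(1-z)^3}\,P(x), \qquad V(z)=\frac{2}{3(1-z)^3}\,R(x). \]
\end{proposition}

By analyticity it is enough to prove this for $z=t^2$ with $t>0$ small, and we fix such a $t$. We use the classical toroidal coordinates in the form
\[ \by=\frac{(\cos u,\ \sin u,\ s\sin v)}{h}, \qquad h=c-s\cos v,\qquad c=\sqrt{1+s^2}, \]
where $u$ and $v$ are angles and $s$ is close to $1$. (In the usual notation, $s=1/\sinh\tau$.) Their line element is
\begin{equation}\label{eq:metric}
|d\by|^2=h^{-2}\left(du^2+s^2\,dv^2+c^{-2}\,ds^2\right).
\end{equation}
Put $w=1+|\by|^2$. Since $1+s^2\sin^2v=c^2-s^2\cos^2v$, we have
\begin{equation}\label{eq:w}
|\by|^2=\frac{c+s\cos v}{h}, \qquad w=\frac{2c}{h}.
\end{equation}
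As $1/h=\sqrt{y_1^2+y_2^2}$, the second equation says that $\bigl(\sqrt{y_1^2+y_2^2}-c\bigr)^2+y_3^2=s^2$. Thus $\partial\Omega$ is the surface $s=1$, and $s$ increases outwards. Both integrals in~\eqref{eq:AV} will be read off from
\[ J(s)=\int_0^{2\pi}\!\!\int_0^{2\pi}\left(\frac wQ\right)^2du\,dv. \]

\subsection{Reducing to a Single Integral}

\begin{lemma}\label{lem:reduce}
One has
\[ \int_{\partial\Omega}\frac{d\sigma}{Q^2}=\frac{J(1)}{8}, \qquad \int_\Omega\frac{d\by}{Q^3}=\frac{J'(1)}{24(1+z)}. \]
\end{lemma}

\begin{proof}
On $\partial\Omega$, equations~\eqref{eq:metric} and~\eqref{eq:w} give $d\sigma=h^{-2}\,du\,dv=\frac18w^2\,du\,dv$, which proves the first formula. For the second, consider the vector field
\[ \mathbf F=w^{-1}\,\nabla\bigl(w^2Q^{-2}\bigr)=4Q^{-2}\,\by+w\,\nabla (Q^{-2}). \]
From $Q=|(1,0,0)+t\by|^2$ and $\Delta|\by|^{-4}=12|\by|^{-6}$ we get $\Delta (Q^{-2})=12t^2Q^{-3}$. Hence
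\begin{align*}
\operatorname{div}\mathbf F&=12Q^{-2}+6\,\by\cdot\nabla (Q^{-2})+w\,\Delta (Q^{-2})\\
&=12Q^{-3}\bigl(Q-2ty_1-2t^2|\by|^2+t^2w\bigr)=12(1+z)\,Q^{-3}.
\end{align*}
By~\eqref{eq:metric}, the outward normal derivative on $\partial\Omega$ is $ch\,\partial_s$. Since $w^{-1}\cdot ch\cdot h^{-2}=\frac12$, the flux of $\mathbf F$ through $\partial\Omega$ equals $\frac12J'(1)$. The divergence theorem finishes the proof.
\end{proof}

\subsection{Evaluating the Integral}

The integral $J$ is a derivative of the Green's function of a rectangular lattice, up to an elementary factor. The substitution below is a classical way to handle such integrals.

\begin{lemma}\label{lem:J}
One has
\[ J(s)=16\pi^2\,\frac{1+z}{(1-z)^3}\;c^3P(s^2x). \]
\end{lemma}

\begin{proof}
Let $k=2t/(1-z)$ and $p=c\,(1+z)/(1-z)$, so that $k^2=x$ and $p^2=(1+k^2)(1+s^2)$. By~\eqref{eq:w},
\[ hQ=(1-z)(p+k\cos u-s\cos v), \]
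and therefore
\[ J(s)=\frac{4c^2}{(1-z)^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{du\,dv}{(p+k\cos u-s\cos v)^2}. \]
Substitute $u=v+\varphi$. For fixed $\varphi$, the function $k\cos(v+\varphi)-s\cos v$ is a translate of $q\cos v$, where $q=|ke^{i\varphi}-s|$. Moreover
\[ p^2-q^2=1+2ks\cos\varphi+k^2s^2=|1+kse^{i\varphi}|^2, \]
and $ks<1$ because $t$ is small. The elementary formula $\int_0^{2\pi}(p+q\cos v)^{-2}\,dv=2\pi p\,(p^2-q^2)^{-3/2}$, valid for $p>q\ge0$, now gives
\[ J(s)=\frac{8\pi c^2p}{(1-z)^2}\int_0^{2\pi}\bigl|(1+kse^{i\varphi})^{-3/2}\bigr|^2\,d\varphi. \]
By the binomial series and Parseval's identity, the last integral is $2\pi P(k^2s^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
At $s=1$, the function $c^3P(s^2x)$ has value $2\sqrt2\,P(x)$ and $s$-derivative $3\sqrt2\,P(x)+4\sqrt2\,xP'(x)=\sqrt2\,R(x)$. Combine Lemmas~\ref{lem:reduce} and~\ref{lem:J} with~\eqref{eq:AV}.
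\end{proof}

\section{Positivity of the Coefficients}

For a power series $U(x)=\sum_{n\ge0} u_nx^n$, with the convention $u_{-1}=0$, put
\[ \mD U=(1-x^2)\,U'-\tfrac32\,xU=\sum_{n\ge0}\Bigl((n+1)\,u_{n+1}-\bigl(n+\tfrac12\bigr)u_{n-1}\Bigr)x^n. \]

\begin{lemma}\label{lem:coeff}
One has
\[ \tfrac52P-\mD P=\frac14\sum_{n\ge0}\frac{\alpha_n\,x^n}{(n+1)(2n+1)},
\qquad
\mD R-\tfrac92R=\frac34\sum_{n\ge0}\frac{(4n+3)\,\alpha_n\,x^n}{(n+1)(2n+1)}. \]
\end{lemma}

\begin{proof}
Since $\alpha_{n+1}/\alpha_n=(2n+3)^2/(2n+2)^2$, for all $n\ge0$ we have
\[ (n+1)\,\alpha_{n+1}=\Bigl(n+2+\frac1{4n+4}\Bigr)\alpha_n, \qquad
\bigl(n+\tfrac12\bigr)\alpha_{n-1}=\Bigl(n-\frac12+\frac1{4n+2}\Bigr)\alpha_n. \]
Subtracting the second equation from the first shows that the coefficient of $x^n$ in $\mD P$ is
\[ \Bigl(\frac52+\frac1{4n+4}-\frac1{4n+2}\Bigr)\alpha_n. \]
Multiplying the two equations by $4n+7$ and $4n-1$ before subtracting shows that the coefficient of $x^n$ in $\mD R$ is
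\[ \Bigl(\frac92(4n+3)+\frac3{4n+4}+\frac3{4n+2}\Bigr)\alpha_n. \]
It remains to combine the fractions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $1+x=(1+z)^2/(1-z)^2$ and $dx/dz=4(1+z)/(1-z)^3$, so Proposition~\ref{prop:closed} gives
\[ \frac{V^2}{A^3}=\frac{R^2}{144\,(1+x)^{3/2}P^3}, \qquad AV\,\frac{dx}{dz}=\frac{32\,(1+x)\,PR}{3\,(1-z)^7}. \]
Since $f=AV\,\frac{d}{dz}\log(V^2/A^3)$, it follows that
\begin{align*}
\tfrac3{32}(1-z)^7(1-x)\,f(z)
&=(1-x^2)(2PR'-3RP')-\tfrac32(1-x)PR\\
&=2P\bigl(\mD R-\tfrac92R\bigr)+3R\bigl(\tfrac52P-\mD P\bigr)\\
&=\frac34\sum_{i,j\ge0}\frac{2(4j+3)+(4i+3)}{(j+1)(2j+1)}\,\alpha_i\alpha_j\,x^{i+j},
\end{align*}
where the last step is Lemma~\ref{lem:coeff}. This proves~\eqref{eq:main}. Expand $1/(1-x)$ as a geometric series and note that $x^m(1-z)^{-7}=4^mz^m(1-z)^{-2m-7}$. By Proposition~\ref{prop:YC}, taking the coefficient of $z^n$ yields
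\begin{equation}\label{eq:sum}
d_n=\sum_{m=0}^n\binom{n+m+6}{n-m}\gamma_m,
\qquad\text{where}\qquad
\gamma_m=8\cdot4^m\sum_{\substack{i,j\ge0\\ i+j\le m}}\frac{4i+8j+9}{(j+1)(2j+1)}\,\alpha_i\alpha_j.
\end{equation}
Both sums are non-empty and all their terms are positive.
\end{proof}

\section{Further Remarks}

\begin{remark}
The normalizations can be checked against the recurrence, although the proof does not require it. The values
\[ (\gamma_0,\dots,\gamma_6)=\left(72,1428,16380,\frac{289125}{2},\frac{4364115}{4},\frac{59335227}{8},\frac{374256603}{8}\right) \]
reproduce all seven terms in~\eqref{eq:init}. For instance, $d_2=28\cdot72+9\cdot1428+16380=31248$. The next term given by~\eqref{eq:sum} is $d_7=860456398917/256$, which agrees exactly with~\eqref{eq:rec} at $n=0$.
\end{remark}

\begin{remark}
Identity~\eqref{eq:main} gives more than positivity. Let $\rho=3-2\sqrt2$, so that $(1-z)^2(1-x)=(1-\rho z)(1-z/\rho)$. Then $(1-z/\rho)f(z)$ is the double sum in~\eqref{eq:main} multiplied by $8(1-z)^{-5}(1-\rho z)^{-1}$, and so has positive coefficients. In other words,
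\[ d_{n+1}>(3+2\sqrt2)\,d_n \qquad\text{for all } n\ge0. \]
The constant cannot be increased, since $d_n$ has order $\rho^{-n}n^3\log n$ by~\cite{MM}.
\end{remark}

\section*{Appendix}

The recurrence of Yu and Chen reads
\begin{equation}\label{eq:rec}
\sum_{k=0}^7r_k(n)\,d_{n+k}=0 \qquad (n\ge0),
\end{equation}
with
{\scriptsize
\begin{align*}
r_0(n) &= -(n+8)(n+7)(n+6)^2(12232n^3+298144n^2+2412586n+6469077),\\
r_1(n) &= (n+8)(183480n^6+7655560n^5+131977142n^4+1202876299n^3+6112196895n^2+16418149668n+18219511026),\\
r_2(n) &= -(n+8)(941864n^6+38326904n^5+644300514n^4+5727711699n^3+28407144241n^2+74557779538n+80949464718),\\
r_3(n) &= 1993816n^7+97303624n^6+2021855198n^5+23184921987n^4\\
&\qquad+158457515673n^3+645518710454n^2+1451619424860n+1390493835900,\\
r_4(n) &= -1993816n^7-98090344n^6-2054897438n^5-23758375953n^4\\
&\qquad-163720428321n^3-672459054524n^2-1524577250976n-1472211879228,\\
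r_5(n) &= (n+6)(941864n^6+40789672n^5+730497394n^4+6921881565n^3+36590122947n^2+102300885158n+118218544398),\\
r_6(n) &= -(n+6)(183480n^6+7756760n^5+135519142n^4+1252328453n^3+6456460129n^2+17612930492n+19872693550),\\
r_7(n) &= (n+7)(n+6)(n+8)^2(12232n^3+215600n^2+1256970n+2435511).
\end{align*}
}%
The November 2020 version of~\cite{MM} prints $r_6$ without its leading minus sign. This is a misprint, as it would make $d_7$ negative. With the sign restored, the characteristic polynomial is $(X-1)^3(X^2-6X+1)^2$, in agreement with the singularities $1$ and $3\pm2\sqrt2$ used in that paper.

\end{document}
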